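\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\FukW}{\mathfrak{Fuk}^{\rightarrow} W}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}

\title{A Simple Proof of Homological Mirror Symmetry\\
for Toric del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Ueda's theorem that the derived category
of a toric del Pezzo surface is equivalent to the derived Fukaya category
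of its mirror Laurent polynomial. The vanishing cycles are obtained from
one real oval by rotating the coefficients of the polynomial. Their
intersection points are labelled by effective toric divisors, and the
Floer product is addition of divisors.
\end{abstract}

\section{Introduction}

Kontsevich's homological mirror conjecture \cite{Kontsevich} relates
coherent sheaves on a variety to Lagrangian submanifolds of its mirror.
For a toric Fano manifold, the mirror is a Laurent polynomial
\cite{Givental}, and the relevant Lagrangians are its vanishing cycles.

Let $X$ be a toric del Pezzo surface, and let $v_1,\dots,v_n\in\bZ^2$ be
the primitive generators of the rays of its fan. The mirror of $X$ is
$$
 W=\sum_{k=1}^n q_k z^{v_k} : (\bC^\times)^2\longrightarrow\bC,
 \qquad q_k\in\bC^\times .
$$
We call $W$ \emph{generic} if it has $n$ distinct critical values.
A distinguished basis of vanishing cycles, graded and equipped with the
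non-trivial spin structures, then defines Seidel's directed Fukaya category
$\FukW$ \cite{Seidel_VC}. Our purpose is to give a simple proof of the
following result.

\begin{theorem}[Ueda \cite{Ueda}] \label{th:hms}
For every toric del Pezzo surface $X$ and every generic mirror $W$ of $X$,
there is an equivalence of triangulated categories
$$
 D^b\coh(X)\cong D^b\FukW .
$$
\end{theorem}

A divisor $G$ on $X$ determines a piecewise linear curve $V_G$ on a torus
with $n$ punctures, and the proof makes two observations about these curves.
First, $V_G$ is what becomes of the positive real oval in a fiber of $W$
when the coefficients $q_k$ are rotated as prescribed by $G$. Hence the
vanishing cycles can be found from the motion of the critical values alone.
In particular, the cycle created by a blow-up never has to be computed.
Second, for the divisors we use, the intersection points of $V_G$ and
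$V_{G'}$ are the effective toric divisors in the class of $G'-G$. With this
labelling, one argument counts all triangles, with their signs, on all five
surfaces.

The cases of $\bP^2$ and $\bP^1\times\bP^1$ are due to Seidel
\cite{Seidel_VC2}, and that of the one-point blow-up of $\bP^2$ to Auroux,
Katzarkov and Orlov \cite{AKO}. Ueda \cite{Ueda} draws the vanishing cycles
for the three-point blow-up by following branch points at numerical values
of the $q_k$, compares the triangles with ten multiplication tables, and
leaves the other surfaces to similar calculations. The proof of Ueda and
Yamazaki \cite{UY} also treats the surfaces one at a time, and uses a
derived equivalence for dimer models. There are far more general tropical
\cite{Abouzaid} and microlocal \cite{Kuwagaki,GPS} approaches, which work
with other models of the Fukaya category.

The work closest to ours is that of Hacking and Keating \cite{HK}.
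The curves $V_G$, the exceptional collection we use, and the principle that
a toric blow-up stabilizes the mirror fibration all appear there. They
\emph{define} a Lefschetz fibration by declaring these curves to be its
vanishing cycles, obtain its Fukaya category from mirror symmetry for the
punctured torus \cite{LP}, and then compare the fibration with those of
\cite{AKO,Ueda,Abouzaid}. Our contribution is to replace the last two steps
by short direct arguments, which use no earlier case of mirror symmetry.
Several other ideas are borrowed. Giving the exceptional ray a small
coefficient is a device of \cite{AKO,Kerr}. The relation between rotating
coefficients and tensoring by line bundles is studied in
\cite{Jerby,Hanlon}. Decomposing a fiber by its dominant monomials, and
matching Floer generators with monomial sections, are familiar from
\cite{Abouzaid}.

\section{Derived category of coherent sheaves}

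Index the $v_k$ in cyclic order by $k\in\bZ/n$. They are the vertices of a
convex polygon $\Delta$. Let $D_k$ be the corresponding toric curves and
put $a_k=D_k^2$. Then $a_k\ge-1$ and $v_{k-1}+a_kv_k+v_{k+1}=0$.
By a \emph{divisor} we always mean a sum $F=\sum f_kD_k$ with $f_k\in\bZ$.
We have
\begin{equation} \label{eq:dot}
 F\cdot D_k=f_{k-1}+a_kf_k+f_{k+1}.
\end{equation}
The space $H^0(\scO(G))$ has a basis of monomials $s_F$, indexed by the
effective divisors $F\sim G$, and $s_Fs_{F'}=s_{F+F'}$.

An \emph{interval} is a non-empty proper subset of $\bZ/n$ consisting of
consecutive elements. A \emph{chain} is the sum of the $D_k$ over an
interval.

\begin{lemma} \label{lm:chain}
Let $G$ be a chain.
\begin{enumerate}
\item $H^*(\scO(-G))=0$ and $H^{>0}(\scO(G))=0$.
\item For any divisor $F\sim G$, the set $\{k\mid f_k>0\}$ is an interval,
and the set $\{k\mid f_k<0\}$ is an interval or empty.
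\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is a tree of smooth rational curves,
$H^*(\scO_X)\to H^*(\scO_G)$ is an isomorphism. This gives the first
vanishing. Adding the components of $G$ in order filters $\scO(G)$, with
quotients $\scO_X$ and line bundles of degree $a_k$ or $a_k+1$ on curves
$D_k\cong\bP^1$. This gives the second.

For any divisor $F$, the weight zero part of $H^p(\scO(F))$ is the reduced
cohomology $\widetilde H^{p-1}$ of the subgraph of $\partial\Delta$ spanned
by the vertices $v_k$ with $f_k<0$, where
$\widetilde H^{-1}(\emptyset)=\bC$ \cite[Theorem 9.1.3]{CLS}.
Applying this to $-F$ and $F$ gives (2).
\end{proof}

Every toric del Pezzo surface is reached from $\bP^2$ or
$\bP^1\times\bP^1$ by blowing up torus-fixed points, all the intermediate
surfaces being del Pezzo. We carry a sequence of divisor classes along by
the augmentation rule of Hille and Perling \cite{HP}.

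\begin{definition}
The sequences $(0,D_1,2D_1)$ on $\bP^2$ and $(0,D_1,D_1+D_2,2D_1+D_2)$ on
$\bP^1\times\bP^1$ are \emph{standard}. Suppose that $(G_1,\dots,G_n)$ is
standard on $X$, with the $D_i$ numbered so that $G_{i+1}-G_i\sim D_i$ for
$1\le i<n$. Let $\pi:X'\to X$ be the blow-up of $D_{k-1}\cap D_k$, where
$1\le k\le n$. Let $E$ be the exceptional curve and put $L_i=\pi^*G_i$.
Then
\begin{equation} \label{eq:augment}
 (L_1+E,\dots,L_{k-1}+E,\ L_k,\ L_k+E,\ L_{k+1},\dots,L_n)
\end{equation}
is \emph{standard} on $X'$.
\end{definition}

The successive differences in \eqref{eq:augment} are consecutive toric
curves of $X'$, so the recursion can be continued. Thus every $X$ has a
standard sequence, and $G_j-G_i$ is the class of a chain whenever $i<j$.

\begin{proposition} \label{pr:collection}
If $(G_i)_{i=1}^n$ is standard, then $(\scO(G_i))_{i=1}^n$ is a full strong
exceptional collection in $D^b\coh(X)$.
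\end{proposition}

\begin{proof}
By Lemma \ref{lm:chain}, only generation needs proof. On $\bP^2$ and
$\bP^1\times\bP^1$ it follows from Beilinson's theorem \cite{Beilinson}.
For a blow-up, $D^b\coh(X')$ is generated by $\scO_E(E)$ and
$\pi^*D^b\coh(X)$ \cite{Orlov}. Consider the exact sequences
$$
 0\to\scO(L_i)\to\scO(L_i+E)\to\scO_E(E)\to0 .
$$
The one with $i=k$ produces $\scO_E(E)$ from the line bundles
\eqref{eq:augment}, and the others then produce every $\scO(L_i)$.
\end{proof}

\section{Fukaya category}

We begin with conventions and the general facts that we use. Record the
coefficients of the mirror in a complex combination $w=\sum w_kD_k$, and
write
$$
 W_w=\sum_k u_k,\qquad u_k=e^{w_k}z^{v_k}.
$$
The edges of $\Delta$ are primitive, so the closure of any fiber
$W_w^{-1}(t)$ in the toric surface with moment polygon $\Delta$ crosses the
boundary transversally at $n$ points. The smooth fibers therefore form a
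locally trivial family as $(w,t)$ varies, and isotopy classes of curves can
be transported along paths. By Kouchnirenko's theorem
\cite{Kouchnirenko}, $W_w$ has $n$ critical points, counted with
multiplicity.

The torus has the exact symplectic form $\sum_j d\log|z_j|\wedge d\arg z_j$.
A fiber is graded by the line field on which the residue of
$d\log z_1\wedge d\log z_2/(W-t)$ is real. We take a large base point
$t>0$ and vanishing paths in the disk of radius $t$, disjoint except at $t$
and ordered clockwise there. Their vanishing cycles form a
\emph{distinguished basis} $(C_1,\dots,C_n)$. These exact curves are the
objects of $\FukW$. The space $\hom(C_i,C_j)$ is spanned by $C_i\cap C_j$
for $i<j$, is spanned by the identity for $i=j$, and is zero for $i>j$.

\begin{itemize}
\item[(F1)]
$D^b\FukW$ is independent of the base point, the paths and the gradings of
the cycles. The counterclockwise monodromy around a vanishing path with
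cycle $C$ is the Dehn twist $\tau_C$. Replacing adjacent members $(C,C')$
of a distinguished basis by $(\tau_CC',C)$ or by $(C',\tau_{C'}^{-1}C)$
gives a distinguished basis. See \cite{Seidel_VC} and
\cite[Chapter III]{Seidel_book}.

\item[(F2)]
For curves in general position, $\m_d$ has degree $2-d$ and counts immersed
$(d+1)$-gons with convex corners, whose sides lie counterclockwise on
curves of increasing index. A grading of $C_i$ is a real lift $\psi_i$ of
its angle with the line field, and a generator of $\hom(C_i,C_j)$ has
degree $\lfloor(\psi_j-\psi_i)/\pi\rfloor+1$. The non-trivial spin
structure is recorded by marking one point on each curve. A triangle whose
corners have degree zero contributes $(-1)^m$, where $m$ is the number of
marks on its boundary. See \cite[Section 13]{Seidel_book} and
\cite[Section 7]{Seidel_g2}.

\item[(F3)]
Up to quasi-isomorphism, the directed category of a sequence of graded
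non-separating exact curves depends only on the oriented surface, the
homotopy class of the line field, and the isotopy classes of the graded
curves. This is a standard consequence of Hamiltonian invariance; we
recall the argument in the Appendix.
\end{itemize}

Our model for the fiber is the punctured torus
$$
 \Sigma=(\bR/n\bZ\times\bR/\bZ)\setminus\{(k,\tfrac12)\mid k\in\bZ/n\},
$$
with oriented coordinates $(x,y)$.

\begin{definition}
A \emph{height function} for a divisor class $G$ is a function
$h:\bZ\to\bZ$ with $h(k)-h(k-1)=G\cdot D_k$, extended to $\bR$ by linear
interpolation. It is unique up to adding an integer. The simple closed
curve $V_G\subset\Sigma$ is the image of the graph $y=-h(x)$.
\end{definition}

Since $v_k,v_{k+1}$ is a basis of $\bZ^2$, there is exactly one divisor
$F\sim G$ with prescribed $f_k$ and $f_{k+1}$. By \eqref{eq:dot}, the rule
\begin{equation} \label{eq:Phi}
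 (f_{k-1},f_k,f_{k+1})=(-h(k-1),\ 0,\ h(k))
\end{equation}
therefore defines, for each $k\in\bZ$, a bijection $h\mapsto F=\Phi_k(h)$
from height functions for $G$ to divisors $F\sim G$ with $f_k=0$.
It satisfies
\begin{equation} \label{eq:rules}
 \Phi_k(h+h')=\Phi_k(h)+\Phi_k(h'),\qquad
 h(k)=0\ \Longrightarrow\ \Phi_k(h)=\Phi_{k+1}(h).
\end{equation}

Two curves $V_G$ may overlap. To separate them, fix a small $\delta>0$ and
replace $h$ by the moving average
\begin{equation} \label{eq:hat}
 \hat h(k)=(1-\delta)\sum_{r\ge0}\delta^r h(k-r)
 =h(k)-\sum_{r\ge0}\delta^{r+1}\,G\cdot D_{k-r},
\end{equation}
again interpolated linearly. We take $\delta$ so small that
$|\hat h-h|<\frac12$ for the finitely many classes under consideration.
The graph $y=-\hat h(x)$ then gives a curve $\hat V_G$ isotopic to $V_G$.
If $h(k)=0$, then $\hat h(k)=\delta\hat h(k-1)$. Hence \emph{$\hat h(k)$
has the sign of the first non-zero term of $h(k),h(k-1),\dots$}.

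\begin{lemma} \label{lm:points}
Let $L$ be a divisor and $G$ a chain. Then $\hat V_L$ and $\hat V_{L+G}$
meet in exactly one point $p_F$ for each effective divisor $F\sim G$, and
at each of these points $\hat V_L$ has the greater slope. The point $p_F$
is given by a zero of $\hat h$ in $(k-1,k)$, where $k$ is the last element
of the interval $Z(F)=\{j\mid f_j=0\}$ and $\Phi_k(h)=F$.
\end{lemma}

\begin{proof}
Intersection points correspond to pairs $(k,h)$, where $1\le k\le n$ and
$h$ is a height function for $G$ such that $\hat h$ changes sign on
$[k-1,k]$. For any pair $(k,h)$, put $F=\Phi_k(h)$ and let $j<k$ be the
largest integer with $f_j\ne0$. By \eqref{eq:Phi} and \eqref{eq:rules},
$$
 h(j)=-f_j,\qquad h(m)=0\ \ (j<m<k),\qquad h(k)=f_{k+1}.
$$
So $\hat h$ changes sign on $[k-1,k]$ if and only if $f_jf_{k+1}>0$.
In that case Lemma \ref{lm:chain}(2) shows that all coefficients of $F$
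outside $\{j+1,\dots,k\}$ have the same sign, and that this sign is
positive. Thus $F$ is effective, $k$ is the last element of $Z(F)$, and
$\hat h$ increases through zero. Conversely, if $F\sim G$ is effective,
then $Z(F)$ is an interval by Lemma \ref{lm:chain}(2), and the coefficients
on both sides of it are positive.
\end{proof}

Next we identify the fibers over large $t$ with $\Sigma$. Equalities
between curves in a fiber are understood up to isotopy.

\begin{lemma} \label{lm:fiber}
For $w$ in any compact set and all sufficiently large $t>0$, there is an
orientation-preserving identification $\Sigma\cong W_w^{-1}(t)$, canonical
up to isotopy and compatible with transport in $(w,t)$. The images
$V_G(w,t)$ of the curves $V_G$ satisfy
\begin{enumerate}
\item $V_G(w,t)=V_0(w+2\pi\ii\,G,\,t)$;
\item $V_0(w,t)=W_w^{-1}(t)\cap\bR_{>0}^2$ if $w$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
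Let $R_k$ be the part of the fiber where $|u_k|\ge|u_j|$ for all $j$.
Put $\alpha=u_{k-1}/u_k$, $\beta=u_{k+1}/u_k$ and $\gamma=t/u_k$.
Then $(\beta,\gamma)$ are coordinates on $(\bC^\times)^2$, and
$$
 \alpha\beta=Q_k\gamma^{a_k+2},\qquad
 \log Q_k:=w\cdot D_k-(a_k+2)\log t .
$$
On $R_k$ we have $|\alpha|,|\beta|\le1$ and $|\gamma|\le n$.
For $j\ne k,k\pm1$, the vector $v_j-v_k$ points into the interior of the
angle of $\Delta$ at $v_k$. It thus equals $b(v_{k\pm1}-v_k)-cv_k$ for one
choice of sign and integers $b\ge0$, $c\ge1$. So the equation $W_w=t$ reads
$$
 \gamma=1+\alpha+\beta+t^{-1}\gamma P(\alpha,\beta,\gamma),
$$
where $P$ is a polynomial with bounded coefficients. For large $t$ and
$|\alpha|,|\beta|\le2$, this has a unique solution with $|\gamma|\le n+5$.
The solution is holomorphic and has the form
$\gamma=(1+\alpha+\beta)(1+O(t^{-1}))$. With $g=\gamma^{a_k+2}$, it follows
that $R_k$ is the curve
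\begin{equation} \label{eq:neck}
 \{\,|\alpha|,|\beta|\le1 \mid \alpha\beta=Q_k\,g(\alpha,\beta)\,\}
\end{equation}
minus the two points $(-1,0)$ and $(0,-1)$ at which $\gamma=0$.

Replace $g$ in \eqref{eq:neck} by $g_r=rg+1-r$ for $0\le r\le1$.
As $t\to\infty$, the $g_r$ stay bounded, $g_r(0,0)\to1$ and $Q_k\to0$.
So all these curves are smooth: at a singular point we would have
$\alpha,\beta=O(Q_k)$, and then $g_r(\alpha,\beta)=O(Q_k)$.
Near $|\alpha|=1$ they are graphs over $\alpha$, and near $|\beta|=1$ they
are graphs over $\beta$. Glue the circle $|\beta|=1$ of the $k$-th curve to
the circle $|\alpha|=1$ of the next by $\alpha=\beta^{-1}$, and delete the
point $\beta=-1$. We obtain a locally trivial family of surfaces over
$r\in[0,1]$, which depends only on $t$ and the coefficients $e^{w_k}$.
At $r=1$ it gives the fiber. At $r=0$ it gives a cycle of annuli
$\alpha\beta=Q_k$, which we identify with $\Sigma$ by
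$$
 \log\beta=(k-x)\log Q_k+2\pi\ii\,y,\qquad k-1\le x\le k .
$$
This preserves orientations because $|Q_k|<1$.

Adding $2\pi\ii\,G$ to $w$ adds $2\pi\ii\,G\cdot D_k$ to $\log Q_k$.
The new curve $y=0$ is therefore the old curve $y=(k-x)\,G\cdot D_k$, which
is $V_G$. This proves (1). If $w$ is real, then $g_r$ is real for real
$\alpha,\beta$ and positive on $[0,1]^2$. The locus $\alpha,\beta>0$ thus
stays away from the axes and moves by an isotopy as $r$ varies. At $r=0$ it
is $y=0$, which proves (2).
\end{proof}

\begin{proposition} \label{pr:cycles}
Let $(G_i)_{i=1}^n$ be a standard sequence. There is a $w^0$ such that
$W_{w^0}$ is generic and $(V_{G_i}(w^0,t))_{i=1}^n$ is a distinguished
basis for all large $t$.
\end{proposition}

\begin{proof}
First let $X$ be $\bP^2$ or $\bP^1\times\bP^1$. The restriction of $W_0$ to
$\bR_{>0}^2$ is proper and strictly convex in logarithmic coordinates. Its
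minimum $\lambda$ is a critical value, and the vanishing cycle along
$[\lambda,t]$ is the positive oval $V_0(0,t)$. Now move $w$, and continue
$\lambda$ and $\psi=\arg\lambda$. Use the vanishing path which starts at
$t$, turns about the origin through the angle $\psi$, and runs radially to
$\lambda$. As long as no other critical value meets the ray
$\bR_{>0}\lambda$, its vanishing cycle is $V_0(w,t)$, by continuity.

On $\bP^2$, take $w=2\pi\ii\,aD_1$ with $a\in\bR$. The critical values are
$\lambda=3e^{2\pi\ii a/3}$ times the cube roots of unity. The values
$a=0,1,2$ give the same polynomial, with $\psi=0,2\pi/3,4\pi/3$.

On $\bP^1\times\bP^1$, take $w=2\pi\ii\,(aD_1+bD_2)$ with $a,b\in\bR$ and
$|a-b|<1$. The critical values are $\lambda=2e^{\pi\ii a}+2e^{\pi\ii b}$,
its negative, and two real multiples of $\ii\,\lambda$. The values
$(a,b)=(0,\frac12),(1,\frac12),(1,\frac32),(2,\frac32)$ give the same
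polynomial, with $\psi=\pi/4,3\pi/4,5\pi/4,7\pi/4$.

In both cases $\psi$ increases within $[0,2\pi)$, so the paths, pulled
slightly apart, give a distinguished basis. Lemma \ref{lm:fiber}(1) yields
the assertion, with $w^0=0$ and $w^0=\pi\ii\,D_2$ respectively.

\medskip
Now assume the assertion for $X$, and let $X'$ and \eqref{eq:augment} be as
in the definition of a standard sequence. Primes will refer to $X'$.
The mirror of $X'$ with parameter $\pi^*w+(\log\epsilon)E$ is
$$
 W_{w,\epsilon}=W_w+\epsilon\,u_{k-1}u_k .
$$
Let $w$ range over a compact convex set containing $0$, $w^0$ and the points
$w^i=w^0+2\pi\ii\,G_i$, and fix $t_0$ large for this set.
For small $|\epsilon|$, there are $n$ critical points of $W_{w,\epsilon}$
(with multiplicity) near those of $W_w$, with values of modulus less than
$t_0$. To find the last one, use the coordinates $\xi=\epsilon u_{k-1}$ and
$\eta=\epsilon u_k$. By convexity of $\Delta$, each $v_j$ with $j\ne k-1,k$
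has the form $bv_{k-1}+cv_k$ with $b+c\le0$. Hence
$$
 \epsilon W_{w,\epsilon}=\xi+\eta+\xi\eta+O(\epsilon)
$$
near $\xi=\eta=-1$, and the last critical value is
$\lambda=-\epsilon^{-1}(1+O(\epsilon))$.

Being compact, the curve $V_0(w,t_0)$ persists as a curve $C(w,\epsilon)$ in
$W_{w,\epsilon}^{-1}(t_0)$ for all $\epsilon$ in a small disk about $0$.
The thimbles of $W_{w^0}$ persist too. So the curves $C(w^i,\epsilon)$ are
the vanishing cycles of $W_{w^0,\epsilon}$ along a distinguished set of
paths from $t_0$ to the $n$ small critical values.

Fix a small $\epsilon>0$, and then a sufficiently large $t_1$. Choose a
smooth function $\chi:[t_0,t_1]\to[0,1]$ which vanishes at the endpoints and
equals $1$ on $[1/(2\epsilon),2/\epsilon]$. For $0\le s\le1$, the path
$$
 \sigma_s(\rho)=\rho\,e^{-2\pi\ii\,s\chi(\rho)},\qquad t_0\le\rho\le t_1,
$$
avoids the critical values of $W_{w,\epsilon_s}$, where
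$\epsilon_s=e^{2\pi\ii\,s}\epsilon$. Indeed, at radius $|\lambda|$ it is
almost antipodal to $\lambda$. Transport along $\sigma_s$ takes
$$
 C(w,\epsilon_s)\quad\text{to}\quad
 V_0'\bigl(\pi^*w+(\log\epsilon+2\pi\ii\,s)E,\ t_1\bigr).
$$
This holds for $w=0$ and $s=0$, where both curves are positive ovals, and
hence for all $(w,s)$ by continuity. Put $w=w^i$, and abbreviate
$V'_G=V'_G(\pi^*w^0+(\log\epsilon)E,\,t_1)$. By Lemma \ref{lm:fiber}(1),
the curve $C(w^i,\epsilon)$ is carried to $V'_{L_i}$ along $\sigma_0$, and
to $V'_{L_i+E}$ along $\sigma_1$.

Let $S$ be the vanishing cycle of a path from $t_1$ to $\lambda$ which makes
a clockwise half-turn in the annulus between the radii $t_0$ and $t_1$.
This path precedes $\sigma_0$ at $t_1$. In logarithmic coordinates one sees
that $\sigma_0$ reversed, followed by $\sigma_1$, is the counterclockwise
loop around it. Therefore
$$
 (S,V'_{L_1},\dots,V'_{L_n})\ \text{is a distinguished basis, and}\quad
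 \tau_SV'_{L_i}=V'_{L_i+E}.
$$
Put $V=V'_{L_k}$. The only effective divisor equivalent to $E$ is $E$, so
Lemma \ref{lm:points} gives $I(V,\tau_SV)=1$, where $I$ is the geometric
intersection number. For simple closed curves one has
$I(V,\tau_SV)=I(V,S)^2$, and $I(V,S)=1$ implies $\tau_V\tau_SV=S$
\cite[Propositions 3.2 and 3.12]{FM}. Thus
$$
 \tau_V^{-1}S=\tau_SV=V'_{L_k+E}.
$$
Move $S$ past $V'_{L_1},\dots,V'_{L_{k-1}}$ by the first move in (F1), and
then past $V$ by the second. The result is the distinguished basis
$$
 (V'_{L_1+E},\dots,V'_{L_{k-1}+E},\ V'_{L_k},\ V'_{L_k+E},\
 V'_{L_{k+1}},\dots,V'_{L_n}),
$$
which corresponds to \eqref{eq:augment}.
\end{proof}

It remains to count triangles.

\begin{theorem} \label{th:products}
Let $W$ be generic and $(G_i)_{i=1}^n$ a standard sequence. For a suitable
distinguished basis and gradings, $\FukW$ is quasi-isomorphic to the full
subcategory of $\coh(X)$ with objects $\scO(G_1),\dots,\scO(G_n)$.
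\end{theorem}

\begin{proof}
The generic coefficients form a Zariski open, hence connected, subset of
$(\bC^\times)^n$. Deform $W_{w^0}$ to $W$ within this set, dragging the
vanishing paths along. By Proposition \ref{pr:cycles}, this identifies a
fiber of $W$ with $\Sigma$ and a distinguished basis with $(V_{G_i})$.
The residue form extends holomorphically to the closed torus, because the
origin is interior to $\Delta$. So its line field is invariant under the
translations of an elliptic curve. Since every diffeomorphism between flat
tori is isotopic to an affine one, this line field is homotopic to the
horizontal one.

We check that the $\hat V_{G_i}$ are exact for one primitive of
$dx\wedge dy$. The circle $y=0$ and the $n$ circles $x=k-\frac12$ form a
basis of $H_1(\Sigma)$. Choose a primitive $\theta$ with period $0$ on the
first and period $c$ on each of the others, oriented upwards. Put
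$\deg G=\sum_kG\cdot D_k$. Each segment of $V_G$ differs from the
horizontal--vertical--horizontal path through its midpoint by two triangles
of opposite signed area. Hence $\int_{V_G}\theta=-c\deg G$. By Stokes'
theorem and \eqref{eq:hat}, passing to $\hat V_G$ adds
$\sum_{k=1}^n(\hat h(k)-h(k))=-\frac{\delta}{1-\delta}\deg G$.
So $c=-\frac{\delta}{1-\delta}$ works.

By (F3) we may now compute with the curves $\hat V_{G_i}$. Round their
corners and remove triple points by small changes of the graphs, preserving
exactness and creating no new intersections. Grade them by angles in
$(-\pi/2,\pi/2)$. By Lemma \ref{lm:points} and (F2), all morphisms have
degree zero, so $\m_d=0$ for $d\ne2$. For $i<j$ we have linear isomorphisms
$$
 \Hom(\scO(G_i),\scO(G_j))\longrightarrow\hom(\hat V_{G_i},\hat V_{G_j}),
 \qquad s_F\longmapsto p_F .
$$
Let $i<j<l$, and let $F\sim G_j-G_i$ and $F'\sim G_l-G_j$ be effective.
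We must prove that
\begin{equation} \label{eq:product}
 \m_2(p_F,p_{F'})=p_{F+F'} .
\end{equation}

Lift the three curves to graphs $\Gamma_i,\Gamma_j,\Gamma_l$ in $\bR^2$.
Up to a common vertical translation, such a choice of lifts amounts to a
pair of height functions $h$ for $G_j-G_i$ and $h'$ for $G_l-G_j$.
Chains have positive degree, and by Lemma \ref{lm:points} all crossings of
two graphs go in the same direction. Hence any two of the graphs cross
exactly once, say at
$$
 p\in\Gamma_i\cap\Gamma_j,\qquad p'\in\Gamma_j\cap\Gamma_l,\qquad
 p''\in\Gamma_i\cap\Gamma_l .
$$
They are arranged like three lines of decreasing slopes. They bound a single
triangle, whose sides lie on $\Gamma_i,\Gamma_j,\Gamma_l$ in
counterclockwise order, and $x(p'')$ lies between $x(p)$ and $x(p')$.
The vertical slices of this triangle join $\Gamma_i$ to $\Gamma_j$ between
$p$ and $p''$, and join $\Gamma_j$ to $\Gamma_l$ between $p''$ and $p'$.
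So the triangle misses the punctures $\bZ\times(\frac12+\bZ)$ if and only if
\begin{equation} \label{eq:free}
 \begin{array}{l}
 h \text{ vanishes at every integer between } x(p) \text{ and } x(p''),
 \text{ and}\\
 h' \text{ vanishes at every integer between } x(p') \text{ and } x(p'').
 \end{array}
\end{equation}

Suppose that \eqref{eq:free} holds and that $p,p'$ lift $p_F,p_{F'}$.
Let $k-1<x(p'')<k$. Then \eqref{eq:rules} gives
\begin{equation} \label{eq:labels}
 \Phi_k(h)=F,\qquad\Phi_k(h')=F',
\end{equation}
and so $\Phi_k(h+h')=F+F'$. Thus $p''$ lifts $p_{F+F'}$. This determines $k$
modulo $n$, and then \eqref{eq:labels} determines $h$ and $h'$. So at most
one triangle in $\Sigma$ contributes to the product.

Conversely, let $k$ be the last element of $Z(F+F')=Z(F)\cap Z(F')$, and
define $h,h'$ by \eqref{eq:labels}. Then $k-1<x(p'')<k$. Let $m\ge k$ be the
least integer with $f_{m+1}\ne0$. By \eqref{eq:Phi} and \eqref{eq:rules},
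$h$ vanishes at $k,\dots,m-1$ and $\Phi_m(h)=F$. So $p$ lifts $p_F$, with
$m-1<x(p)<m$, and the first half of \eqref{eq:free} holds. The same argument
applies to $h'$. Hence the triangle exists.

Finally, put the mark of each curve on the circle $x=0$. The boundary of our
triangle meets each line $x\in n\bZ$ in zero or two points, so its sign is
$+1$. This proves \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hms}]
Choose a standard sequence and put
$A=\bigoplus_{i,j}\Hom(\scO(G_i),\scO(G_j))$. By Theorem \ref{th:products},
$D^b\FukW$ is equivalent to the bounded derived category
$D^b(\mathrm{mod}\text{-}A)$ of finite-dimensional right $A$-modules.
Bondal's theorem \cite{Bondal} states that a full strong exceptional
collection with total morphism algebra $A$ gives an equivalence
$D^b\coh(X)\cong D^b(\mathrm{mod}\text{-}A)$. It applies by Proposition
\ref{pr:collection}.
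\end{proof}

\section{Appendix}

We recall why (F3) holds. Let $\theta_0,\theta_1$ be primitives of positive
area forms on a punctured surface. For $0\le s\le1$, let $C_i^s$ be
isotopies of non-separating curves, with $C_i^0$ exact for $\theta_0$ and
$C_i^1$ exact for $\theta_1$. The polygon counts do not involve these forms.
We may therefore change them near the punctures, so that both equal
$\rho\,d\varphi$ for large $\rho$ in cylindrical coordinates $(\rho,\varphi)$
on each end. Put $\theta_s=(1-s)\theta_0+s\theta_1$.

Since $C_i^s$ is non-separating, some compactly supported closed one-form
has period $1$ on it. The flow of the vector field dual to this form under
$d\theta_s$ changes $\int_{C_i^s}\theta_s$ at unit speed. Flowing for the
unique time that makes the integral zero, we may assume that $C_i^s$ is
exact for $\theta_s$ for every $s$. Moser's argument gives a compactly
supported isotopy $\mu_s$ with $\mu_s^*\theta_s-\theta_0$ exact. Each family
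$\mu_s^{-1}(C_i^s)$ is then an exact, hence Hamiltonian, isotopy for the
fixed form $\theta_0$. Such isotopies preserve the directed category up to
quasi-isomorphism \cite{Seidel_VC,Seidel_book}. A homotopy of line fields
carries the gradings along and changes no degrees.

\begin{thebibliography}{99}

\bibitem{Abouzaid}
M.~Abouzaid, \emph{Morse homology, tropical geometry, and homological mirror
symmetry for toric varieties}, Selecta Math. (N.S.) 15 (2009), 189--270.

\bibitem{AKO}
D.~Auroux, L.~Katzarkov and D.~Orlov, \emph{Mirror symmetry for weighted
projective planes and their noncommutative deformations}, Ann. of Math. 167
(2008), 867--943.

\bibitem{Beilinson}
A.~Beilinson, \emph{Coherent sheaves on $\bP^n$ and problems of linear
algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{Bondal}
A.~Bondal, \emph{Representations of associative algebras and coherent
sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

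\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math.
124, Amer. Math. Soc., 2011.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
Univ. Press, 2012.

\bibitem{GPS}
S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of
wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem{Givental}
A.~Givental, \emph{Homological geometry and mirror symmetry}, Proc. ICM
(Z\"urich, 1994), Birkh\"auser, 1995, 472--480.

\bibitem{HK}
P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log
Calabi--Yau surfaces}, with an appendix by W.~Lutz, Geom. Topol. 26 (2022);
arXiv:2005.05010.

\bibitem{Hanlon}
A.~Hanlon, \emph{Monodromy of monomially admissible Fukaya--Seidel
categories mirror to toric varieties}, Adv. Math. 350 (2019).

\bibitem{HP}
L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves
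on rational surfaces}, Compos. Math. 147 (2011); arXiv:0810.1936.

\bibitem{Jerby}
Y.~Jerby, \emph{On Landau--Ginzburg systems, quivers and monodromy},
arXiv:1310.2436.

\bibitem{Kerr}
G.~Kerr, \emph{Weighted blowups and mirror symmetry for toric surfaces},
Adv. Math. 219 (2008); arXiv:math/0609162.

\bibitem{Kontsevich}
M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM
(Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

\bibitem{Kouchnirenko}
A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor},
Invent. Math. 32 (1976), 1--31.

\bibitem{Kuwagaki}
T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence
for toric stacks}, Duke Math. J. 169 (2020).

\bibitem{LP}
Y.~Lekili and A.~Polishchuk, \emph{Arithmetic mirror symmetry for genus 1
curves with $n$ marked points}, Selecta Math. (N.S.) 23 (2017);
arXiv:1601.06141.

\bibitem{Orlov}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived
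categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993),
133--141.

\bibitem{Seidel_VC}
P.~Seidel, \emph{Vanishing cycles and mutation}, European Congress of
Mathematics (Barcelona, 2000), Vol.~II, Birkh\"auser, 2001;
arXiv:math/0007115.

\bibitem{Seidel_VC2}
P.~Seidel, \emph{More about vanishing cycles and mutation}, Symplectic
geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001,
429--465.

\bibitem{Seidel_book}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European
Math. Soc., 2008.

\bibitem{Seidel_g2}
P.~Seidel, \emph{Homological mirror symmetry for the genus two curve},
J. Algebraic Geom. 20 (2011), 727--769.

\bibitem{Ueda}
K.~Ueda, \emph{Homological mirror symmetry for toric del Pezzo surfaces},
Comm. Math. Phys. 264 (2006), 71--85; arXiv:math/0411654.

\bibitem{UY}
K.~Ueda and M.~Yamazaki, \emph{Homological mirror symmetry for toric
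orbifolds of toric del Pezzo surfaces}, J. Reine Angew. Math. 680 (2013);
arXiv:math/0703267.

\end{thebibliography}

\end{document}
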